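# Volumes of non-abelian vortex moduli spaces in all ranks and all chambers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Okonek and Teleman identified the Kähler class of vortex moduli spaces. They computed the volume for abelian Quot spaces and two rank-two examples, and asked for a closed formula for spaces of twisted matrix divisors. Over a curve, we compute the volume for every rank, degree, genus and non-critical stability parameter. Its generating function is a sum over the roots of $x^Ne^x=\pm q$. We deduce the closed formula they asked for, and the exact equation of state of the non-abelian vortex gas.

## 1. Introduction

### 1.1 Setting

Let $X$ be a compact Riemann surface of genus $g$, with canonical bundle $\Omega$, and put $\bar g=g-1$. Fix $r\ge1$ and a holomorphic bundle $\mathcal E_0$ of rank $N\geq 1$ and degree $l$. The vortex moduli spaces of [OT, §3.1.2] parametrize stable pairs $\mathcal E\to\mathcal E_0$ with $\operatorname{rk}\mathcal E=r$. We dualize, writing $W=\mathcal E_0^\vee$, $V=\mathcal E^\vee$ and $d=\deg V$.

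Our parameter $t$ is the parameter $\mathfrak t$ of [OT]. At fixed coupling it is proportional to the area of $X$. A *wall* is a rational number with denominator at most $r$, and a *chamber* is an open interval between consecutive walls. For $t$ in a chamber, a pair $\varphi:W\to V$ is *stable* if

* $\mu(V')<t$ for every nonzero subsheaf $V'\subseteq V$, and
* $\mu(V/V')>t$ for every subbundle $V'\subsetneq V$ containing $\varphi(W)$.

Stable pairs have a fine projective moduli space $M_d=M_d(t)$ [HL]. It carries a virtual class, recalled in §2, of dimension
$$v_d=Nd+rl-r(N-r)\bar g .$$

We also write $V$ for the universal bundle. Let $\xi_1,\dots,\xi_r$ be the Chern roots of its restriction to a point of $X$, and let $\kappa=\operatorname{ch}_2(V)/[X]$. By [OT, Theorem 3.2 and Proposition 3.3], the Kähler class of the $L^2$ metric is $4\pi^2\omega_t$, where
$$\omega_t=-\kappa+t(\xi_1+\dots+\xi_r).$$
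Define
$$\operatorname{Vol}_d(t)=\int_{[M_d]^{\rm vir}}e^{\omega_t},\qquad Z(q,t)=\sum_{d}q^d\operatorname{Vol}_d(t).$$
The sum is finite. If $M_d$ is smooth of dimension $v_d$, its Riemannian volume is $(4\pi^2)^{v_d}\operatorname{Vol}_d(t)$. By Lemma 4 this holds for all $d$ if, for example, $g\ge2$, $\mathcal E_0$ is a general stable bundle and $t+l/N\ge 2\bar g$.

### 1.2 Previous results

*Abelian vortices.* Manton and Nasir [MN] computed the volume for $r=N=1$. Baptista [Ba] and Okonek–Teleman [OT] treated $r=1$ and any $N$ in large degree.

*The Quot chamber, $t\gg0$ for fixed $d$.* For $r=N$, [OT] gives a localization algorithm, evaluates it for $r=2$ and length at most $2$, and poses the problem of finding a closed formula. These volumes specialize to Plücker degrees. Stark [St] computes Plücker degrees in length $2$, and their leading terms in every length, over a base of any dimension. Other tautological integrals on Quot schemes are computed in [MO, OP, Bo].

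*Other chambers.* Thaddeus [Th] treats $r=2$, $N=1$ with fixed determinant by wall-crossing. Rink [Ri] treats genus-zero cases in which $M_d$ is a Grassmannian. The most general result I know is due to Halpern-Leistner and Fernandez Herrero [HH]. For a fixed degree, a fixed insertion and a sufficiently large level, they express K-theoretic invariants of gauged maps to a linear representation through the Teleman–Woodward index formula [TW].

*Physics.* Miyake, Ohta and Sakai [MOS, OS] studied these volumes by path integrals. In particular, Ohta and Sakai [OS, §6] heuristically express the generating function as a sum over the roots of a transcendental equation. Eto et al. [E+] studied the non-abelian vortex gas, including its second virial coefficient.

### 1.3 New results

We take the Kähler class formula of [OT] as input and extend its volume theorems to all the spaces $M_d(t)$.

Put $\varepsilon=(-1)^{r-1}$ and, for $q\in\mathbb C^*$,
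$$R(q)=\{x\in\mathbb C:\ x^Ne^x=\varepsilon q\}.$$
Call $q$ *regular* if $\varepsilon q\ne(-N/e)^N$, which means that all roots are simple. For an $r$-element subset $S=\{x_1,\dots,x_r\}\subset R(q)$, put
$$w(S)=\prod_{i}x_i^{-l}\,(x_i^N+Nx_i^{N-1})^{\bar g}\ \prod_{i\ne j}(x_i-x_j)^{-\bar g}.$$
For a test function $F$, write $\widehat F(x)=\int F(s)e^{\langle s,x\rangle}ds$.

**Theorem 1.** *Let $q$ be regular and let $t$ lie in a chamber $I$. The sums below run over the $r$-element subsets of $R(q)$ and converge absolutely.*

*(a) Put $\sigma=N(t-\bar g)+l$. Suppose $\sigma>1$ if $g\ge1$, and $\sigma>2r-1$ if $g=0$. Then*
$$\boxed{\,Z(q,t)=\sum_S w(S)\,e^{t(x_1+\dots+x_r)}.\,}$$

*(b) With no condition on $\sigma$, every symmetric $F\in C_c^\infty(I^r)$ satisfies*
$$\sum_dq^d\int_{[M_d]^{\rm vir}}e^{-\kappa}\,\widehat F(\xi_1,\dots,\xi_r)=\sum_Sw(S)\,\widehat F(x_1,\dots,x_r).$$
*In particular, for any $f\in C_c^\infty(-1,1)$ with $\int f=1$,*
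$$Z(q,t)=\lim_{\eta\downarrow0}\ \sum_Sw(S)\prod_ie^{tx_i}\widehat f(\eta x_i).$$

Thus a single expression, with no wall-crossing terms, gives the volumes in every chamber. This proves a formula of the type predicted in [OS], for arbitrary $\mathcal E_0$ and with a precise range of validity.

The next theorem solves the problem posed in [OT]. For $r=N$ and $t\gg0$, the space $M_{n-l}$ is the smooth variety $\operatorname{Quot}_n(\mathcal E_0)$ of length $n$ quotients of $\mathcal E_0$, of dimension $rn$.

**Theorem 2.** *Let $r=N$ and $t\in\mathbb R$. Put*
$$\lambda=r(t+\bar g)+l,\qquad a_j=\frac{j^{rj}}{(rj)!},\qquad \beta_j=\lambda a_j+r\bar g\sum_{i=1}^{j-1}a_ia_{j-i}.$$
*Then*
$$\boxed{\ \sum_{n\ge0}q^n\int_{\operatorname{Quot}_n(\mathcal E_0)}e^{\omega_t}=\exp\Big(\sum_{j\ge1}(-1)^{j-1}\beta_j\frac{q^j}{j}\Big).\ }$$
*Equivalently,*
$$\int_{\operatorname{Quot}_n(\mathcal E_0)}e^{\omega_t}=\sum_{m_1+2m_2+\dots=n}(-1)^{n-\sum m_j}\prod_j\frac{\beta_j^{m_j}}{j^{m_j}\,m_j!}.$$

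By [OT, §3.3.2], the Grothendieck embedding defined by a twist of degree $m$ has hyperplane class $\omega_{m-\bar g}$. Its degree is therefore $(rn)!$ times the last expression, with $\lambda=rm+l$. For $r=2$ and $n=1,2,3$ the degrees are
$$\lambda,\qquad 3\lambda^2-8\lambda-6\bar g,\qquad 15\lambda^3-120\lambda^2+(243-90\bar g)\lambda+320\bar g .$$
The first two are the examples of [OT].

Up to normalization, $Z$ is the grand partition function of the classical vortex gas, and $t\to\infty$ is the thermodynamic limit. Recall that $\mathcal E_0$ is *very stable* if there is no nonzero nilpotent map $\mathcal E_0\to\mathcal E_0\otimes\Omega$.

**Theorem 3.** *For $q>0$, order the roots of $x^Ne^x=\varepsilon q$, with multiplicity, by increasing modulus. Then $|x_r|<|x_{r+1}|$, and $P(q)=x_1+\dots+x_r$ is real-analytic on $(0,\infty)$. If $q$ is regular, there is $c>0$ such that, as $t\to\infty$ off the walls,*
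$$Z(q,t)=w(\{x_1,\dots,x_r\})\,e^{tP(q)}\,(1+O(e^{-ct})).$$
*If $\mathcal E_0$ is very stable, then for every $q>0$ the pressure $t^{-1}\log Z$ tends to $P(q)$, and the mean density $t^{-1}q\,\partial_q\log Z$ tends to $\rho=qP'(q)$.*

So the pressure is independent of the genus, and there is no phase transition. For $r=N=1$ one recovers the equation of state $P(1-\rho)=\rho$ of [MN].

**Method.** Like [HH], we compare $M_d$ with the stack of all bundles and apply [TW]. We need the comparison to hold for all degrees at once, and for insertions that grow with the level. This is proved in §3. We then let the level tend to infinity, as [TW] do to recover Witten's formulas. The growing insertions act as a smooth cut-off that controls this limit.

## 2. Stable pairs

Fix a chamber $I=(t_-,t_+)$. Stability depends only on $I$, so in §§2–4 we define it using an irrational $t\in I$.

Let $\mathcal T$ be the class of coherent sheaves on $X$ whose nonzero locally free quotients all have slope $>t$. Let $\mathcal F$ be the class of vector bundles whose nonzero subsheaves all have slope $<t$. Then $\operatorname{Hom}(\mathcal T,\mathcal F)=0$. The Harder–Narasimhan filtration gives each coherent sheaf $G$ a unique exact sequence
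$$0\to G_+\to G\to G_-\to0,\qquad G_+\in\mathcal T,\quad G_-\in\mathcal F.$$
A pair is stable exactly when $V\in\mathcal F$ and $\operatorname{coker}\varphi\in\mathcal T$. Adding the degrees of the image and the cokernel of $\varphi$ shows that a stable pair satisfies
$$r\min(t,\mu_{\min}(W))\le d<rt .$$
Hence only finitely many $M_d$ are nonempty.

Put $\delta(G)=t\operatorname{rk}G-\deg G$. For given $d$, the bundles $V_0\in\mathcal F$ with $\operatorname{rk}V_0\le r$ and $\delta(V_0)\le rt-d$ form a bounded family. Choose an effective divisor $D$ such that $W'=W(-D)$ satisfies
$$\operatorname{Ext}^1(W',V_0)=0\quad\text{for all these }V_0. \tag{1}$$

Let $\mathfrak B_d$ be the stack of bundles of rank $r$ and degree $d$, and let $\mathfrak B_d^-$ be the open substack where $V\in\mathcal F$. Write $\pi$ for projection along $X$, and put
$$\mathsf H=R\pi_*(W^\vee\otimes V).$$
Over $\mathfrak B_d^-$ this complex is represented by the map of vector bundles
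$$A=\pi_*(W^\vee(D)\otimes V)\longrightarrow B=\pi_*(W^\vee(D)\otimes V|_D).$$

The total space $\mathfrak X$ of $A$ is the smooth stack of pairs $W'\to V$ with $V\in\mathcal F$. Its stable locus $M'_d$ is smooth and projective. A subbundle of $V$ contains the image of $W$ if and only if it contains the image of $W'$. So $M_d\subset M'_d$ is the zero scheme of the tautological section of $B$. The virtual class $[M_d]^{\rm vir}$ is the localized top Chern class of $B$. This is the usual virtual class and does not depend on $D$.

**Lemma 4.** *If $\mathcal E_0$ is very stable and the chamber contains a value $t\ge2\bar g-\mu_{\min}(\mathcal E_0)$, then every nonempty $M_d$ is smooth of dimension $v_d$.*

*Proof.* The cokernel of the derivative of the section is the cokernel of $\operatorname{Ext}^1(V,V)\to\operatorname{Ext}^1(W,V)$. It is dual to the space of maps $\theta:V\to W\otimes\Omega$ with $\varphi\theta=0$.

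For such $\theta$, the map $\theta\varphi$ has square zero, so it vanishes. Hence $\theta$ factors through $\operatorname{coker}\varphi$. If its image were nonzero, it would have slope $>t$ by stability. It would also have slope at most $\mu_{\max}(W)+2\bar g\le t$. So $\theta=0$. ∎

For $g\ge2$, a general stable bundle is very stable [La].

## 3. Comparison with the stack of bundles

Fix a square root $\Omega^{1/2}$ and put $\mathcal D(G)=(\det R\pi_*(G\otimes\Omega^{1/2}))^{-1}$. Define
$$L_k=\mathcal D(V)^{k-r}\otimes\mathcal D(\det V).$$
The second factor will make the estimates below independent of $d$.

A representation $U$ of $GL_r$, applied to the fibre of $V$ at a base point, gives a vector bundle that we also call $U$. Put
$$\chi_d(k,U)=\sum_j(-1)^j\chi(M'_d,\ L_k\otimes U\otimes\Lambda^jB^\vee).$$
By Riemann–Roch,
$$\chi_d(k,U)=\int_{[M_d]^{\rm vir}}e^{-k\kappa}\operatorname{ch}(U)\,(1+\gamma_d), \tag{2}$$
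where $\gamma_d$ is a sum of classes of positive degree, independent of $k$ and $U$.

**Proposition 5.** *Let $J=[s_-,s_+]\subset I$. There is $k_0$, independent of $d$, with the following property. Let $k\ge k_0$, and let $U$ be irreducible, of central weight $m$, with all weights in $(kJ)^r$. Then for every $d$ and every $c\ge rt-d$,*
$$\chi_d(k,U)=\chi\big(\mathfrak B_d^{\le c},\ L_k\otimes U\otimes\operatorname{Sym}^{m-kd}\mathsf H^\vee\big),$$
*where $\mathfrak B_d^{\le c}=\{V:\delta(V_-)\le c\}$ and negative symmetric powers are zero.*

The $\mathfrak B_d^{\le c}$ are finite unions of Harder–Narasimhan strata and exhaust $\mathfrak B_d$. They are open by the next lemma.

**Lemma 6.** *Let $\mathfrak Y$ be a stack of finite type and $G$ a coherent sheaf on $\mathfrak Y\times X$. The function $y\mapsto\delta((G_y)_-)$ takes finitely many values and is upper semicontinuous. Let $c=tr_1-d_1$ be one of its values. Over the open set where the function is at most $c$, the relative Quot scheme of quotients of rank $r_1$ and degree $d_1$ is a closed substack. Its support is the locus where the function equals $c$.*

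*Proof.* In a bounded family the degrees of quotients are bounded below. This gives finiteness.

On nonzero objects, $\delta$ is negative on $\mathcal T$ and positive on $\mathcal F$. If $Q$ is a quotient of $G_y$, then $Q_-$ is a quotient of $(G_y)_-$ with kernel in $\mathcal F$. Hence
$$\delta(Q)\le\delta(Q_-)\le\delta((G_y)_-),$$
with equality throughout only for the quotient $(G_y)_-$. So each superlevel set is a finite union of images of relative Quot schemes, and is closed.

Over the stated open set, each fibre of the Quot scheme is either empty or one point with tangent space $\operatorname{Hom}((G_y)_+,(G_y)_-)=0$. A proper morphism with such fibres is a closed immersion. ∎

The next lemma is Teleman's vanishing argument [Te], in the form we need.

**Lemma 7.** *Let $\mathfrak S\subset\mathfrak Y$ be a closed immersion of smooth stacks of finite type, with normal bundle $\mathcal N$. Suppose $\mathfrak S=[T^1/T^0]$ for a map of vector bundles $T^0\to T^1$ on a stack $\mathfrak Z$. Suppose $\mathbb G_m$ acts by central automorphisms on the objects of $\mathfrak Z$, with weight $-1$ on both $T^i$. Let $\mathcal P$ be a perfect complex on $\mathfrak Y$ such that $\mathcal P\otimes\det\mathcal N$ has only positive weights along the zero section $\mathfrak Z\to\mathfrak S$. Then $R\Gamma_{\mathfrak S}(\mathfrak Y,\mathcal P)=0$.*

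*Proof.* Filter local cohomology by order of pole. Up to shift, the graded pieces are $R\Gamma(\mathfrak S,\mathcal P')$ with $\mathcal P'=\mathcal P\otimes\det\mathcal N\otimes\operatorname{Sym}^j\mathcal N$.

We use the lemma only when *$\mathcal N$ has weight $1$ along $\mathfrak Z$*, and we include this among its hypotheses. Then each $\mathcal P'$ has positive weights along $\mathfrak Z$.

Compute the direct image of $\mathcal P'$ on $\mathfrak Z$ by descent along $T^1\to\mathfrak S$. The terms are direct images from the vector bundles $T=T^1\oplus(T^0)^{\oplus i}$. Each is a perfect complex over $\operatorname{Sym}T^\vee$, an algebra generated in weight $1$, and its restriction to the zero section has positive weights. By the graded Nakayama lemma, each term has only positive weights. Finally, a sheaf on $\mathfrak Z$ of nonzero central weight has no cohomology. ∎

*Proof of Proposition 5.* Put $\mathcal L=L_k\otimes U$ and $n=m-kd$. We use two stratifications. In both, a stratum is a stack of extensions
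$$0\to V_0\to V\to Q\to0$$
over a smooth stack $\mathfrak Z$ that parametrizes the two ends. It therefore has the form $[T^1/T^0]$, where $T^0\to T^1$ represents $R\operatorname{Hom}(Q,V_0)$.

Let $(r_0,d_0)$ and $(r_1,d_1)$ be the ranks and degrees of $V_0$ and $Q$. Then
$$-\chi(V_0,Q)=rd_0-r_0d+r_0r_1\bar g=r_1d-rd_1+r_0r_1\bar g. \tag{3}$$

*Step 1: from $\mathfrak B_d^{\le c}$ to $\mathfrak B_d^-$.* Apply Lemma 6 to $G=V$. The strata outside $\mathfrak B_d^-$ are the stacks of extensions with $0\ne V_0\in\mathcal T$ and $Q\in\mathcal F$ of fixed ranks and degrees. Since $d_0/r_0$ is a wall greater than $t$, we have $d_0\ge r_0t_+$.

Let $\mathbb G_m$ act with weight $-1$ on $V_0$ and weight $0$ on $Q$. Comparing tangent complexes at $V_0\oplus Q$ gives $[\mathcal N]=-[R\operatorname{Hom}(V_0,Q)]$. So $\mathcal N$ has weight $1$, and its rank is (3). The other weights are:

* $(k-r)d_0+r_0d$ on $L_k$;
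* at least $-kr_0s_+$ on $U$;
* at least $0$ on $\operatorname{Sym}^n\mathsf H^\vee$.

Thus all weights of $\mathcal L\otimes\operatorname{Sym}^n\mathsf H^\vee\otimes\det\mathcal N$ are at least
$$kd_0-kr_0s_++r_0r_1\bar g\ \ge\ k(t_+-s_+)-r^2 .$$
This is positive for large $k$, independently of $d$. Removing the strata one at a time by Lemma 7 gives
$$R\Gamma(\mathfrak B_d^{\le c},\mathcal L\otimes\operatorname{Sym}^n\mathsf H^\vee)=R\Gamma(\mathfrak B_d^-,\mathcal L\otimes\operatorname{Sym}^n\mathsf H^\vee). \tag{4}$$

*Step 2: from $\mathfrak X$ to $M'_d$.* Apply Lemma 6 to $G=\operatorname{coker}(W'\to V)$ on $\mathfrak X$. The strata outside $M'_d$ are the stacks of extensions with $0\ne Q\in\mathcal F$ in which $W'$ maps to $V_0$ and $W'\to V_0$ is stable. Here $V_0=0$ is allowed. The base $\mathfrak Z$ is smooth by (1), and $d_1\le r_1t_-$.

Let $\mathbb G_m$ act with weight $0$ on $V_0$ and weight $1$ on $Q$. Now
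$$[\mathcal N]=[R\operatorname{Hom}(W',Q)]-[R\operatorname{Hom}(V_0,Q)],$$
which again has weight $1$. The weights are:

* $\chi(W',Q)+r_1d-rd_1+r_0r_1\bar g$ on $\det\mathcal N$;
* $-(k-r)d_1-r_1d$ on $L_k$;
* at least $kr_1s_-$ on $U$;
* at least $\chi(W,Q)-\chi(W',Q)$ on $\Lambda^jB^\vee$.

We have $\chi(W,Q)=Nd_1+r_1(l-N\bar g)$. So for $k\ge N$ the total is at least
$$kr_1s_--(k-N)d_1+r_1(l-N\bar g+r_0\bar g)\ \ge\ r_1\big[k(s_--t_-)+Nt_-+l-N\bar g+r_0\bar g\big].$$
This is positive for large $k$, independently of $d$, $D$ and $j$. By Lemma 7,
$$R\Gamma(M'_d,\mathcal L\otimes\Lambda^jB^\vee)=R\Gamma(\mathfrak X,\mathcal L\otimes\Lambda^jB^\vee).$$

*Step 3.* Scalar automorphisms of $V$ act on $\mathcal L$ with weight $m-kd=n$, and on $A$ and $B$ with weight $1$. Pushing forward to $\mathfrak B_d^-$ and keeping the weight-zero part gives
$$R\Gamma(\mathfrak X,\mathcal L\otimes\Lambda^jB^\vee)=R\Gamma(\mathfrak B_d^-,\ \mathcal L\otimes\operatorname{Sym}^{n-j}A^\vee\otimes\Lambda^jB^\vee).$$
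The bundles $\operatorname{Sym}^{n-j}A^\vee\otimes\Lambda^jB^\vee$, placed in degree $-j$, are the terms of $\operatorname{Sym}^n\mathsf H^\vee$. Take the alternating sum over $j$ and use (4). ∎

## 4. A finite sum at level $k$

We state the case of the Teleman–Woodward theorem that we need. Their index is the sum over $d$ of Euler characteristics on sufficiently large finite open unions of Harder–Narasimhan strata of $\mathfrak B_d$. It does not depend on the points of $X$ at which fibres of $V$ are taken [TW, §1].

In their conventions, $L_k$ has level $-(k-r)\operatorname{Tr}(\xi\eta)-\operatorname{Tr}\xi\operatorname{Tr}\eta$. Its shifted level is therefore $-k\operatorname{Tr}(\xi\eta)$, and $L_k$ is admissible for $k>0$.

Write $y_1^{-1},\dots,y_r^{-1}$ for the eigenvalues of an element of $GL_r$, and put $\vartheta=y\,\partial_y$. Let $\psi^p$ be the Adams operations, and put $\mathsf E_p=R\pi_*(\psi^p(V^\vee)\otimes\Omega^{1/2})$.

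**Index formula** ([TW, Theorem 2.15] for $GL_r$). *Let $u$ be a formal variable and $h(y)=\sum_{p\ge1}h_py^p$ with $h_p\in\mathbb Cu^p$. Then*
$$\operatorname{Ind}\Big(L_k\otimes U\otimes\exp\sum_ph_p\mathsf E_p\Big)=\sum\operatorname{Tr}_U(y^{-1})\prod_i\big(k-\vartheta^2h(y_i)\big)^{\bar g}\prod_{i\ne j}(1-y_i/y_j)^{-\bar g}.$$
*The sum runs over the $r$-element sets of solutions $y\in\mathbb C[[u]]$ of $y^k=\varepsilon\exp(\vartheta h(y))$.*

**Proposition 8.** *Let $k>\max(k_0,N,r)$, and let $U$ be a complex linear combination of representations with weights in $(kJ)^r$. Let $z\in\mathbb C^*$ be such that*
$$(1-y)^N=\varepsilon zy^k \tag{5}$$
*has simple roots. Then*
$$\sum_dz^d\chi_d(k,U)=\sum\operatorname{Tr}_U(y^{-1})\prod_i(1-y_i)^{N\bar g-l}\Big(k+\frac{Ny_i}{1-y_i}\Big)^{\bar g}\prod_{i\ne j}\Big(1-\frac{y_i}{y_j}\Big)^{-\bar g}, \tag{6}$$
*where the sum runs over the $r$-element sets of roots of (5).*

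*Proof.* We may assume that $U$ is irreducible, of central weight $m$.

In $K_0(X)$, the class $[\mathcal E_0]-N[\Omega^{1/2}]$ is a combination of points of total degree $l-N\bar g$. By Serre duality we may therefore substitute
$$\mathsf H^\vee=-N\mathsf E_1+(l-N\bar g)V^\vee_{\rm pt}$$
inside the index. Adams–Riemann–Roch gives $\psi^p\mathsf E_1=\mathsf E_p/p$ in rational K-theory. From $\sum_nu^n\operatorname{Sym}^n=\exp\sum_pu^p\psi^p/p$ we obtain
$$\sum_nu^n\operatorname{Sym}^n\mathsf H^\vee=\exp\Big(-N\sum_p\frac{u^p}{p^2}\mathsf E_p\Big)\prod_i(1-uy_i)^{N\bar g-l},$$
where the last factor is read as a series of virtual representations.

Thus $\vartheta h=N\log(1-uy)$ and $\vartheta^2h=-Nuy/(1-uy)$. The equation in the index formula becomes $y^k=\varepsilon(1-uy)^N$. By Proposition 5,
$$\operatorname{Ind}\Big(L_k\otimes U\otimes\sum_n u^n\operatorname{Sym}^n\mathsf H^\vee\Big)=\sum_du^{m-kd}\chi_d(k,U).$$
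Divide by $u^m$, rename $uy$ as $y$, and set $z=u^{-k}$. This gives (6) as an identity of Laurent series in $u$.

Since $k>N$, the $k$ formal solutions account for all roots of (5). The right side of (6) is symmetric in these roots, so it is a rational function of $z$. The left side is a Laurent polynomial by (2). We may therefore specialize to any $z$ at which no denominator vanishes. The roots are never $0$ or $1$, and $k+Ny/(1-y)$ vanishes only at a multiple root. ∎

## 5. Proof of Theorem 1

Fix a regular $q$, and put $z=qk^{-N}$ and $b=k(1-y)$. Equation (5) becomes
$$b^N=\varepsilon q\,(1-b/k)^k. \tag{7}$$
Let $R_k$ be its set of roots. Put $R_\infty=R(q)$, with the convention $y=1$ for $k=\infty$.

**Lemma 9.** *On bounded sets, $R_k$ converges to $R_\infty$. There is $c>0$ such that, for all large $k\le\infty$, the roots are simple, are at mutual distance at least $c$, and satisfy*
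$$\tfrac12\le|y|\le2,\qquad |b|\ge c,\qquad |1+Ny/b|\ge c .$$
*Moreover, a root with $|b|\ge8N+1$ is at distance greater than $1$ from every other root.*

*Proof.* At a root, $|q||y|^k=k^N|1-y|^N$. If $|y|\le\frac12$, this gives $|q|2^{-k}\ge(k/2)^N$. If $|y|\ge2$, it gives $|q|2^{k-N}\le(2k)^N$. Both inequalities fail for large $k$.

Let $b_0$ be a root with $|b_0|\ge8N+1$. On the disc $|b-b_0|\le1$, take a branch $H$ of $N\log b-k\log(1-b/k)$, or of $N\log b+b$ if $k=\infty$. Then $H'=N/b+1/y$ differs from $1/y_0$ by at most $\frac14$ for large $k$. Hence
$$\tfrac14|b-b_0|\le|H(b)-H(b_0)|\le\tfrac94|b-b_0|<2\pi .$$
At a root, $H(b)-H(b_0)\in2\pi i\mathbb Z$. So $b_0$ is the only root in the disc, and it is simple. Also $|1+Ny_0/b_0|\ge\frac34$.

The remaining claims concern bounded roots. They follow from Hurwitz's theorem, because the roots of $b^N-\varepsilon qe^{-b}$ are simple and differ from $0$ and $-N$. ∎

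Separation implies, uniformly in large $k\le\infty$, that
$$\sum_{b\in R_k,\ |b|\ge\varrho}|b|^{-3}=O(1/\varrho). \tag{8}$$

**Proof of (b).** Choose a compact interval $J\subset I$ with $\operatorname{supp}F\subset J^r$. Define $U_k$ by its character
$$\operatorname{Tr}_{U_k}(y^{-1})=k^{-r}\sum_{\nu\in\mathbb Z^r}F(\nu/k)\,y^{-\nu}.$$
A symmetric Laurent polynomial with exponents in $kJ$ is a combination of Schur characters with weights in $(kJ)^r$. So Proposition 8 applies to $U_k$ for large $k$.

Write $\widehat F_k(x)$ for this character evaluated at $y_i=e^{-x_i/k}$. It is a Riemann sum, and $\widehat F_k\to\widehat F$ locally uniformly on $\mathbb C^r$. We divide (6) by $k^{v_0}$ and let $k\to\infty$.

*The left side.* We have $\operatorname{ch}U_k=\widehat F_k(k\xi)$ and $v_d=v_0+Nd$. By (2),
$$k^{-v_0}z^d\chi_d(k,U_k)=q^dk^{-v_d}\int_{[M_d]^{\rm vir}}e^{-k\kappa}\widehat F_k(k\xi)(1+\gamma_d)\ \longrightarrow\ q^d\int_{[M_d]^{\rm vir}}e^{-\kappa}\widehat F(\xi).$$
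Only a fixed finite set of degrees contributes.

*The right side.* We have $1-y_i/y_j=(b_i-b_j)/(ky_j)$. The powers of $k$ in each summand add up to
$$r(l-N\bar g)+r\bar g+r(r-1)\bar g=v_0.$$
After division by $k^{v_0}$, the summand is
$$\operatorname{Tr}_{U_k}(y^{-1})\prod_ib_i^{N\bar g-l}\Big(1+\frac{Ny_i}{b_i}\Big)^{\bar g}y_i^{(r-1)\bar g}\prod_{i\ne j}(b_i-b_j)^{-\bar g}. \tag{9}$$
If $b_i\to x_i\in R(q)$ for each $i$, then (9) tends to $w(S)\widehat F(x)$. It remains to bound the tails uniformly in $k$.

By Lemma 9, the factors after the trace are bounded by $C\prod|b_i|^C$, with $C$ independent of $k$.

Multiplying the trace by $b_i=k(1-y_i)$ replaces $F(\nu/k)$ by the difference quotient $k\big(F(\nu/k)-F((\nu+e_i)/k)\big)$. So, for $k\ge p$, the Laurent polynomial $\prod_ib_i^p\cdot\operatorname{Tr}_{U_k}(y^{-1})$ has coefficients $O_p(k^{-r})$. Its exponents satisfy $|\nu_i|\le C_1k$, with $C_1$ independent of $p$ and $k$.

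At a root we have $|y|^k=|b|^N/|q|$ and $|b|\ge c$, so $|y_i^{-\nu_i}|=O(|b_i|^{NC_1})$. Therefore
$$|\operatorname{Tr}_{U_k}(y^{-1})|\le C_p\prod_i|b_i|^{NC_1-p}.$$
Taking $p$ large bounds (9) by a constant times $\prod|b_i|^{-3}$. By (8) we may pass to the limit term by term, and the limiting series converges absolutely. This proves the first formula of (b).

For the second, take $F(s)=\prod_i\eta^{-1}f((s_i-t)/\eta)$ with $\eta$ small. Then $\widehat F(x)=\prod_ie^{tx_i}\widehat f(\eta x_i)$. As $\eta\to0$, its Taylor coefficients tend to those of $e^{t\sum x_i}$. ∎

**Proof of (a).** On $R(q)$ we have $|e^{tx}|=|q|^t|x|^{-Nt}$. For $\eta\le\eta_0$ we also have
$$|\widehat f(\eta x)|\le Ce^{\eta_0|\operatorname{Re}x|}\le C'|x|^{N\eta_0}.$$
The product $\prod_{i\ne j}(x_i-x_j)^{-\bar g}$ is bounded if $g\ge1$, by Lemma 9. If $g=0$ it is $O(\prod|x_i|^{2r-2})$.

By the hypothesis on $\sigma$, for small $\eta_0$ the terms of the second formula in (b) are $O(\prod|x_i|^{-\alpha})$ for some $\alpha>1$, uniformly in $\eta\le\eta_0$. The set $R(q)$ is the zero set of an entire function of order one, so $\sum_{x\in R(q)}|x|^{-\alpha}<\infty$. Dominated convergence gives (a). ∎

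**Example: genus zero.** For $g=0$ and $r=1$, the space $M_d$ is $\mathbb P^{v}$ with $v=N(d+1)+l-1$ when $d<t$, and $\omega_t$ is $t-d$ times the hyperplane class. For general $r$, put
$$m(t)=\sum_{d<t,\ v\ge0}(\varepsilon q)^d\frac{(t-d)^v}{v!}.$$
Apply (b) to a product test function, use the Cauchy–Binet formula, and evaluate the entries by the rank-one case of (b). This gives, in every chamber,
$$Z(q,t)=(-1)^{r(r-1)/2}\det\big(m^{(i+j)}(t)\big)_{0\le i,j<r}.$$
For $r=2$, $\mathcal E_0=\mathcal O^2$ and $1<t<2$, this is $1+(t-1)q+\frac1{12}(t-1)^4q^2$.

The last coefficient can be checked directly. For $d=2$, stability forces $V=\mathcal O(1)^2$. So $M_2$ is the Grassmannian $\operatorname{Gr}(2,4)$, with $\omega_t$ equal to $t-1$ times the Plücker class. Its volume is $2(t-1)^4/4!$.

## 6. Proof of Theorem 2

### 6.1 Only the small roots contribute

Let $r=N$. For small $q\neq0$, exactly $r$ roots lie in the disc $|x|\le8N+1$. They are convergent power series in $q^{1/r}$, whose leading terms are the $r$-th roots of $\varepsilon q$. Call them *small*, and let $S_0$ be the set they form. Put
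$$Z_0(q,t)=w(S_0)\exp\Big(t\sum_{x\in S_0}x\Big).$$
This function is meromorphic at $q=0$, and its Laurent coefficients are polynomials in $t$.

The separation argument in Lemma 9 for $k=\infty$ does not depend on $q$. So each remaining root is at distance greater than $1$ from all other roots. In particular, the sum of $|x|^{-3}$ over the remaining roots is bounded as $q\to0$.

Take $t>0$ with $\sigma\ge2r+1$. A term of Theorem 1(a) containing $j\ge1$ roots that are not small is bounded by
$$C_t\,|q|^{jt-C}\prod_{x\in S\setminus S_0}|x|^{-\sigma+2r-2},$$
where $C$ is independent of $t$. Hence $Z-Z_0=O(|q|^{t-C})$.

So for fixed $n$ and all large $t$ off the walls,
$$\int_{\operatorname{Quot}_n(\mathcal E_0)}e^{\omega_t}=[q^{n-l}]\,Z_0(q,t). \tag{10}$$
Here the virtual class is the fundamental class, because the Quot scheme is smooth of dimension $rn=v_{n-l}$. Both sides of (10) are polynomials in $t$, so (10) holds for all $t$.

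### 6.2 Evaluation of $Z_0$

Write $S_0=\{x_1,\dots,x_r\}$ and factor
$$x^r-\varepsilon qe^{-x}=G(x)\prod_i(x-x_i), \tag{11}$$
where $G$ has no zeros in $|x|\le1$. On $|x|=1$, expand
$$\log(1-\varepsilon qx^{-r}e^{-x})=\sum_{j\in\mathbb Z}c_jx^j,\qquad c_j=-(-1)^j\sum_{m\ge1}\frac{(-q)^m}{m}\,\frac{m^{rm+j}}{(rm+j)!},$$
omitting terms with $rm+j<0$.

By (11), the same function equals $\log G+\sum_i\log(1-x_i/x)$. Comparing Laurent coefficients gives
$$\log G=\sum_{j\ge0}c_jx^j,\qquad \sum_ix_i^j=-jc_{-j}\quad(j\ge1).$$
In particular,
$$c_0=-\sum_{m\ge1}\frac{(-q)^m}{m}a_m,\qquad \sum_ix_i=-c_{-1}=rc_0 .$$

Evaluating (11) at $0$ gives $\prod x_i=qe^{-c_0}$. Differentiating it at $x_i$ gives
$$x_i^r+rx_i^{r-1}=G(x_i)\prod_{j\ne i}(x_i-x_j).$$
Therefore $w(S_0)=q^{-l}e^{lc_0}\prod_iG(x_i)^{\bar g}$. Since $\sum_i\log G(x_i)=rc_0-\sum_{j\ge1}jc_jc_{-j}$, we obtain
$$q^lZ_0=\exp\Big(\lambda c_0-\bar g\sum_{j\ge1}jc_jc_{-j}\Big). \tag{12}$$

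It remains to evaluate the quadratic term:
$$\sum_{j\ge1}jc_jc_{-j}=\sum_{m,n\ge1}\frac{(-q)^{m+n}}{mn}\sum_{j=0}^{rn}jT_j,\qquad T_j=\frac{m^{rm+j}\,n^{rn-j}}{(rm+j)!\,(rn-j)!}.$$
The inner sum telescopes, as in de Moivre's formula for the mean deviation of a binomial distribution. Put $\Gamma_j=n(rm+j)T_j$ and $\Gamma_{rn+1}=0$. Then $\Gamma_{j+1}=m(rn-j)T_j$, so
$$\Gamma_j-\Gamma_{j+1}=(m+n)\,jT_j.$$
Hence $\sum_jjT_j=\Gamma_0/(m+n)=rmn\,a_ma_n/(m+n)$, and
$$\sum_{j\ge1}jc_jc_{-j}=r\sum_{m,n\ge1}a_ma_n\frac{(-q)^{m+n}}{m+n}.$$
The exponent in (12) is therefore $\sum_j(-1)^{j-1}\beta_jq^j/j$. Together with (10), this proves Theorem 2. ∎

## 7. Proof of Theorem 3

Every root satisfies
$$\operatorname{Re}x=\log q-N\log|x|. \tag{13}$$
So the roots of a given modulus consist of one simple real root, or a conjugate pair of simple roots, or the double root $-N$.

Suppose $|x_r|=|x_{r+1}|=\varrho$. Then exactly $r-1$ roots have smaller modulus. Hence the number of real roots in $(-\varrho,\varrho)$, with multiplicity, is congruent to $r-1$ modulo $2$. We show that it is congruent to $r$.

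* If $x_r,x_{r+1}$ are non-real conjugates, then $\varrho^Ne^{-\varrho}<q<\varrho^Ne^{\varrho}$. So $x^Ne^x-\varepsilon q$ is positive at $\varrho$ and has sign $-\varepsilon$ at $-\varrho$. The number of roots between these points is odd exactly when $\varepsilon=1$, that is, when $r$ is odd.
* If $x_r=x_{r+1}=-N$, then $|x^Ne^x|<q$ on $(-N,0]$. On $[0,N]$ the function $x^Ne^x$ increases from $0$ to a value above $q$. So $(-N,N)$ contains one root if $r$ is odd, and none if $r$ is even.

This contradiction proves $|x_r|<|x_{r+1}|$. Locally in $q$, a fixed circle therefore separates the first $r$ roots from the others. By the residue theorem $P$ is analytic, and by conjugation symmetry it is real.

Let $q$ be regular and put $S_*=\{x_1,\dots,x_r\}$, so that $w(S_*)\ne0$. By (13), every other $r$-element set $S$ satisfies $\operatorname{Re}\sum_{x\in S}x\le P-c$, where $c=N\log|x_{r+1}/x_r|>0$.

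Fix $t_0$ in the range of Theorem 1(a). For $t\ge t_0$, the terms with $S\ne S_*$ contribute at most
$$e^{(t-t_0)(P-c)}\sum_S\big|w(S)\,e^{t_0\sum_{x\in S}x}\big|=O(e^{t(P-c)}).$$
This proves the asymptotic formula.

If $\mathcal E_0$ is very stable, Lemma 4 shows that for large $t$ all coefficients of $Z$ are nonnegative. Then $t^{-1}\log Z$ is convex in $\log q$. It converges to $P$ for all $q>0$ with at most one exception. By convexity it converges for every $q>0$, and its derivative converges to the derivative of the differentiable limit. ∎
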